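\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ho}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Glt}{\widetilde{\mathrm{GL}}{}^+(2,\mathbb{R})}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divisor}{div}

\title{Quotient categories, homological dimension, and the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives an elementary proof of a theorem of Meinhardt and Partsch: coherent sheaves on a smooth projective variety, taken modulo those supported in codimension greater than $c$, form a category of homological dimension $c$. The argument stays among coherent sheaves and rests on the Artin--Rees lemma and the syzygy theorem. We also give shorter proofs of the two applications for $c=1$, the classifications of stability conditions and of exact equivalences.
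\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rank and degree vanish on sheaves supported in codimension two. For this reason slope stability is not a stability condition in the sense of T.~Bridgeland \cite{Br07} once the variety has dimension at least two. S.~Meinhardt and H.~Partsch \cite{MP} removed the obstruction by passing to the quotient $\Coh_{(c)}(X)$ of $\Coh(X)$ by the sheaves supported in codimension greater than $c$. Their study of this category and of its bounded derived category $\Db_{(c)}(X)$ is built on the following result. All varieties are irreducible, smooth and projective over an algebraically closed field $k$.

\begin{theorem}[\cite{MP}, Theorem 1.2]\label{main}
Let $0\le c\le\dim X$. Then $\Coh_{(c)}(X)$ has homological dimension exactly $c$.
\end{theorem}

The original proof embeds the derived category into that of a quotient of all $\ho_X$-modules and expresses $\Ext$ as a direct limit over open subsets. It then constructs a direct limit of local-to-global spectral sequences, whose terms are controlled by special affine covers. Another natural route goes through minimal injective resolutions. For $c=\dim X$ it is written out in \cite[Section 2]{Go}. It requires the structure theory of injective sheaves, as well as a comparison of $\Ext$-groups between the coherent and the quasi-coherent category.

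Our proof uses no injective objects, sheaf cohomology, spectral sequences or comparison theorems. It has two steps. By induction and the Artin--Rees lemma, a class in $\Ext^n(F,G)$ with $n>c$ vanishes on a subsheaf which agrees with $F$ at any one prescribed point of codimension at most $c$. A maximal subsheaf on which the class vanishes must then agree with $F$ at all these points at once. The whole argument is contained in Section 2 and Subsection 3.1.

The ingredients have classical models. Passing to a maximal subobject is the device behind Baer's criterion and Auslander's theorem on global dimension \cite{Au}. Testing $\Ext$ on smaller and smaller subobjects underlies R.~Kanda's extension groups between atoms and objects \cite{Ka}. Shrinking a sheaf by powers of an ideal is familiar from Deligne's appendix to \cite{RD}.

Theorem \ref{main} has two applications in \cite{MP}, and we reprove both. Let $C(X)$ be the cone of all $\omega\in \mathrm{N}_1(X)_{\mathbb R}$ for which the numbers $\omega.D$, with $D$ a nonzero effective divisor, have a positive lower bound. Put $Z_\omega=-\omega.\mathrm{c}_1+i\rk$.

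\begin{theorem}[\cite{MP}, Theorem 1.3]\label{stab}
Let $\dim X\ge2$. Each $\omega\in C(X)$ determines a unique locally-finite numerical stability condition $\sigma_\omega$ on $\Db_{(1)}(X)$ with heart $\Coh_{(1)}(X)$ and central charge $Z_\omega$. The action of $\Glt$ on the manifold of all locally-finite numerical stability conditions is free, and its orbits are the connected components. Sending $\mathbb{R}_{>0}\omega$ to the orbit of $\sigma_\omega$ is a bijection from the rays of $C(X)$ to the components.
\end{theorem}

Here the main savings are a direct proof of local finiteness and a direct separation of the orbits. The second application concerns birational geometry.

\begin{theorem}[\cite{MP}, Theorem 1.4]\label{equiv}
Let $\dim X,\dim Y\ge2$. Every exact $k$-linear equivalence $\Db_{(1)}(X)\to\Db_{(1)}(Y)$ is isomorphic to $[n]\circ(L\otimes-)\circ\psi^*$, for a unique integer $n$, a unique $L\in\Pic(Y)$ and a unique birational map $\psi:Y\dashrightarrow X$ which is an isomorphism in codimension one.
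\end{theorem}

Equivalences of the abelian categories $\Coh_{(c)}$ were later described for all $c$ by J.~Calabrese and R.~Pirisi \cite{CP}. No result of \cite{MP} or \cite{CP} is assumed below. Arguments adapted from earlier work are credited where they occur.

\section{Serre quotients and syzygies}

We first fix notation and list the standard facts needed for Theorem \ref{main}. All sheaves are coherent. The codimension of a point $x\in X$, not necessarily closed, is $\dim\ho_{X,x}$. Call a sheaf \emph{negligible} if its stalks vanish at all points of codimension at most $c$. Then $\Coh_{(c)}(X)$ is the Serre quotient of $\Coh(X)$ by the negligible sheaves. The quotient functor is exact. Every morphism in the quotient has the form $fs^{-1}$, where $f$ and $s$ are sheaf homomorphisms and $s$ has negligible kernel and cokernel.

We put $\Db_{(c)}(X)=\Db(\Coh_{(c)}(X))$. This is also the Verdier quotient of $\Db(X)$ by the complexes with negligible cohomology \cite[Theorem 3.2]{Mi}, although we shall not need this description. The groups
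\[\Ext^n_{(c)}(F,G)=\Hom_{\Db_{(c)}(X)}(F,G[n])\]
are the Yoneda extension groups of $\Coh_{(c)}(X)$. The homological dimension is the largest $n$ for which one of them is nonzero. They have the following two properties.
\begin{itemize}
\item[(E1)] A short exact sequence of sheaves gives a long exact sequence for $\Ext^*_{(c)}(-,G)$, naturally in the sequence.
\item[(E2)] If $n\ge1$ and $\alpha\in\Ext^n_{(c)}(F,G)$, there is a sheaf homomorphism $f:E\to F$ with negligible cokernel such that $f^*\alpha=0$.
\end{itemize}
For (E2), note that a Yoneda extension is killed by pullback along the epimorphism with which it ends, and write this epimorphism as $fs^{-1}$.

From commutative algebra we take three facts \cite[\S19 and Theorem 8.5]{Ma}. We write $\pd$ for projective dimension, with the convention $\pd 0=-1$.
\begin{itemize}
\item[(A1)] Over a regular local ring of dimension $e$, every finitely generated module $M$ has $\pd M\le e$. Equality holds for the residue field.
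\item[(A2)] If moreover $M\ne0$, the kernel of a minimal free cover of $M$ has projective dimension $\pd M-1$.
\item[(A3)] (Artin--Rees, applied on a finite affine cover.) For sheaves $N\subset P$ and an ideal sheaf $I$, one has $I^lP\cap N\subset IN$ for $l\gg0$.
\end{itemize}

\section{The homological dimension of the quotient}

In this section we prove Theorem \ref{main}. Afterwards we record what the applications require in the case $c=1$.

\subsection{Proof of the main theorem}
We say that $\alpha\in\Ext^n_{(c)}(F,G)$ \emph{vanishes on} a subsheaf $F'\subset F$ if its pullback to $F'$ is zero.

\begin{lemma}\label{local}
Let $x$ be a point of codimension at most $c$, and let $\pd F_x<n$. Then every $\alpha\in\Ext^n_{(c)}(F,G)$ vanishes on some subsheaf $F'\subset F$ with $F'_x=F_x$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $F_x=0$, take $F'=0$. This covers the case $n=0$.

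Otherwise $n\ge1$. Choose $f:E\to F$ as in (E2), so that $f_x$ is surjective. For $m\gg0$ the sheaf $E(m)$ is globally generated, so we can pick global sections whose images form a basis of $F(m)\otimes k(x)$. They define a composite $P=\ho_X(-m)^{\oplus r}\to E\to F$ which kills $\alpha$ and is a minimal free cover at $x$. Replacing $F$ by the image of $P$ does not change $F_x$, and gives an exact sequence
\[0\longrightarrow N\longrightarrow P\longrightarrow F\longrightarrow0 .\]
By (E1), $\alpha=\delta(\beta)$ for some $\beta\in\Ext^{n-1}_{(c)}(N,G)$, where $\delta$ is the connecting map. By (A2), $\pd N_x<n-1$. Hence $\beta$ vanishes on a subsheaf $N'\subset N$ with $N'_x=N_x$.

Let $I$ be the annihilator of $N/N'$, so that $I_x=\ho_{X,x}$. By (A3) there is an $l$ with $I^lP\cap N\subset IN\subset N'$. Naturality of $\delta$ for the subsequence
\[0\longrightarrow I^lP\cap N\longrightarrow I^lP\longrightarrow I^lF\longrightarrow0\]
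gives $\alpha|_{I^lF}=\delta(\beta|_{I^lP\cap N})=0$. Take $F'=I^lF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n>c$ and $\alpha\in\Ext^n_{(c)}(F,G)$. As $F$ is noetherian, there is a maximal subsheaf $F'$ on which $\alpha$ vanishes. By (E1), $\alpha$ is the pullback of a class $\beta\in\Ext^n_{(c)}(F/F',G)$. Suppose that $(F/F')_x\ne0$ at a point $x$ of codimension at most $c$. By (A1) and Lemma \ref{local}, $\beta$ vanishes on a nonzero subsheaf $F''/F'$. Then $\alpha$ vanishes on $F''$, contrary to maximality. So $F/F'$ is negligible, whence $\beta=0$ and $\alpha=0$.

It remains to find a nonzero class in degree $c$. For $c=0$ take the identity of $\ho_X$. For $c\ge1$ let $W$ be a subvariety of codimension $c$ with generic point $x$, and choose an exact sequence
\[0\longrightarrow G\longrightarrow P_{c-1}\longrightarrow\dots\longrightarrow P_0\longrightarrow\ho_W\longrightarrow0\]
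with all $P_i$ locally free. Taking the stalk at $x$ is an exact functor on $\Coh_{(c)}(X)$. If the class of this sequence in $\Ext^c_{(c)}(\ho_W,G)$ were zero, its image in $\Ext^c_{\ho_{X,x}}(k(x),G_x)$ would be zero too. By dimension shifting, $G_x\to(P_{c-1})_x$ would split. This gives $\pd k(x)<c$, contradicting (A1).
\end{proof}

\noindent\textbf{Remark.} The upper bound holds on every noetherian scheme whose local rings of dimension at most $c$ are regular. Indeed, projectivity served only to produce $P$. In general, lift a minimal free cover of $F_x$ to a map $\ho_{X,x}^{\oplus r}\to E_x$, and let $P\subset\ho_X^{\oplus r}\oplus E$ be a subsheaf whose stalk at $x$ is the graph of this map.

\subsection{The case $c=1$}\label{one}
We begin with a formula for morphisms which is valid for every $c$:
\begin{equation}\label{hom}
\Hom_{(c)}(F,G)=\varinjlim_{\codim(X\setminus U)>c}\Hom(F|_U,G|_U).
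\end{equation}
The proof is the graph argument of \cite[Lemma 3.6]{MP}. Restrict $fs^{-1}$ to the open set where $s$ is invertible. If the result is zero in the limit, then $f$ has negligible image and $fs^{-1}=0$. Conversely, the graph of a map $F|_U\to G|_U$ extends to a subsheaf of $F\oplus G$, whose two projections provide $s$ and $f$.

From now on $\dim X\ge2$ and $\cA=\cA_X=\Coh_{(1)}(X)$. Subobjects in $\cA$ are represented by subsheaves, so $\cA$ is noetherian. By Theorem \ref{main}, every object of $\Db_{(1)}(X)$ is the direct sum of its shifted cohomology objects \cite[\S1.6]{Kr}. We need four further observations. Let $D$ be a prime divisor with generic point $\xi$.
\begin{itemize}
\item[(a)] For line bundles, $\Hom_{(1)}(L,M)=\Hom(L,M)$ by (\ref{hom}) and normality. This space has finite dimension.
\item[(b)] We have $\Hom_{(1)}(F,\ho_D)=\Hom_{\ho_{X,\xi}}(F_\xi,K(D))$, because a map to $\ho_D$ defined near $\xi$ extends by zero over $X\setminus D$. If $F_\xi\ne0$, this space has infinite dimension over $k$, since $\dim D\ge1$.
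\item[(c)] Torsion sheaves have finite length in $\cA$, equal to the sum of the lengths of their stalks in codimension one. By (b), the simple objects are exactly the $\ho_D$.
\item[(d)] The nonzero subobjects of a line bundle $L$ are the $L(-B)$, with $B\ge0$ a divisor. A sheaf $E$ of positive rank admits generically nonzero maps $\ho_X(-m)\to E$ and $E\to\ho_X(m)$ for $m\gg0$. So in $\cA$ it has a line bundle as a subobject and a line bundle as a quotient. In particular, it has infinite length.
\end{itemize}

\begin{lemma}\label{ext}
Let $E,F\in\cA$ with $\rk E>0$ and $F\ne0$. Then $\Ext^1_{(1)}(F,E)\ne0$. If $F$ is torsion, then also $\Hom_{(1)}(E,F)\neq0$ and $\dim_k\End_{(1)}(F)=\infty$.
\end{lemma}

\begin{proof}
If $F$ is torsion, it contains some $\ho_D$, and the last two claims follow from (b). By Theorem \ref{main}, $\Ext^1_{(1)}$ is right exact in both variables. For the first claim we may therefore replace $E$ by a quotient and $F$ by a subobject. So assume that $E$ is a line bundle, and that $F$ is either some $\ho_D$ or a line bundle. In the latter case let $D$ be any prime divisor. Since $E(D)/E\cong\ho_D$ in $\cA$, there is an exact sequence
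\[\Hom_{(1)}(F,E(D))\longrightarrow\Hom_{(1)}(F,\ho_D)\longrightarrow\Ext^1_{(1)}(F,E).\]
The first term is zero or finite-dimensional by (a). The second has infinite dimension by (b).
\end{proof}

\section{Stability conditions on $\Db_{(1)}(X)$}

This section proves Theorem \ref{stab}. We use the terminology of \cite{Br07}. As in \cite{MP}, a stability condition $(Z,\cP)$ is numerical if $Z$ factors through $(\rk,\mathrm{c}_1)$ with values in $\mathbb{Z}\oplus\mathrm{N}^1(X)$. It is locally-finite if, for some $\eta>0$, all the categories $\cP((\phi-\eta,\phi+\eta))$ have finite length. In that case every object is an iterated extension of stable ones.

Stable objects are indecomposable, and a nonzero map between non-isomorphic stable objects strictly raises the phase. If $J$ is a half-open interval of length one, $\cP(J)$ is the heart of a bounded t-structure. Two such hearts coincide as soon as one contains the other.

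\subsection{Determination of the orbits}
The idea of bounding phases by nonzero extensions, and the chain of line bundles in the next proof, come from \cite[Section 4]{MP}.

\begin{prop}\label{normal}
Every locally-finite numerical stability condition is a $\Glt$-translate of one with heart $\cA$ and central charge $Z_\omega$, where $\omega\in C(X)$.
\end{prop}

\begin{proof}
Being indecomposable, stable objects are shifts of stable objects of $\cA$. One of the latter, say $E$, has positive rank. Let $F,G\in\cA$ be stable. If $\rk G>0$, Lemma \ref{ext} gives $\phi(F)<\phi(G)+1$. If $G$ is torsion, it gives $\phi(E)<\phi(G)$, and therefore again $\phi(F)<\phi(E)+1<\phi(G)+1$. Thus the phases of all stable objects of $\cA$ lie in a half-open interval $J$ of length one. Every stable object with phase in $J$ then belongs to $\cA$, and so $\cP(J)=\cA$.

After a rotation, $J$ is $(0,1]$ or $[0,1)$, and $\operatorname{Im}Z\ge0$ on $\cA$. Apply this inequality to
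\[Z(\ho_X(mD))=Z(\ho_X)+mZ(\ho_D),\qquad m\in\mathbb{Z}.\]
It follows that $Z(\ho_D)$ is real for each prime divisor $D$. Hence the simple object $\ho_D$ is stable of phase $0$ or $1$. As $\phi(\ho_D)>\phi(E)\ge0$, its phase is $1$ and $J=(0,1]$. We obtain $Z=-\omega.\mathrm{c}_1+z\rk$, with $\omega$ real and positive on nonzero effective divisors. If $z$ were real, $\cA=\cP(1)$ would have finite length, contradicting (d). So $\operatorname{Im}z>0$. Acting by a matrix which fixes the real axis, we arrange $z=i$ without changing the heart.

By (d), all line bundles are semistable for $Z_\omega$. If $\omega\notin C(X)$, there are nonzero effective divisors $D_j$ with $\sum_j\omega.D_j<\infty$. Fix a small $\eta>0$ and an ample divisor $H$. For $m\gg0$ all the line bundles $\ho_X(mH-D_1-\dots-D_j)$ have phase in $(1-\eta,1)$, and their successive quotients lie in $\cP(1)$. They form an infinite chain of strict subobjects in $\cP((1-\eta,1+\eta))$, contrary to local finiteness.
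\end{proof}

For the converse we use the estimate which Bridgeland applied to discrete central charges in \cite[Lemma 4.4]{Br08}. All it needs is a lower bound for $|Z|$.

\begin{prop}\label{exist}
For $\omega\in C(X)$, the pair $(\cA,Z_\omega)$ defines a locally-finite stability condition $\sigma_\omega$.
\end{prop}

\begin{proof}
Choose $0<\varepsilon\le1$ with $\omega.D\ge\varepsilon$ for all nonzero effective $D$. A nonzero $F\in\cA$ either has $\operatorname{Im}Z_\omega(F)\ge1$, or is torsion with $Z_\omega(F)\le-\varepsilon$. So $Z_\omega$ is a stability function, and $|Z_\omega(F)|\ge\varepsilon$.

By \cite[Propositions 2.4 and 5.3]{Br07}, the pair defines a unique stability condition if there is no infinite descending chain of subobjects with strictly increasing phases, and no infinite chain of quotients with strictly decreasing phases. The second kind is excluded because $\cA$ is noetherian. In a chain of the first kind the rank is eventually constant. The successive quotients are then torsion, so the phases cannot increase.

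Fix $\phi\in\mathbb{R}$. The additive function $\lambda=\operatorname{Re}(e^{-i\pi\phi}Z_\omega)$ is at least $\varepsilon/\sqrt2$ on semistable objects with phase in $(\phi-\frac14,\phi+\frac14)$. Hence the same bound holds on all nonzero objects of $\cP((\phi-\frac14,\phi+\frac14))$. A chain of strict subobjects of $F$ in this category thus has at most $\sqrt2\,\lambda(F)/\varepsilon$ proper steps.
\end{proof}

\subsection{The connected components}
The locally-finite numerical stability conditions form a complex manifold on which the connected group $\Glt$ acts continuously \cite[Sections 6--8]{Br07}. In its topology, balls for the distance
\[d(\sigma,\tau)=\sup_{F\ne0}\max_{\pm}|\phi^\pm_\sigma(F)-\phi^\pm_\tau(F)|\]
are open. Here $\phi^+$ and $\phi^-$ are the largest and smallest Harder--Narasimhan phases.

\begin{proof}[Proof of Theorem \ref{stab}]
By Propositions \ref{normal} and \ref{exist}, the orbits are exactly those of the $\sigma_\omega$ with $\omega\in C(X)$. Rescaling the real axis shows that the orbit depends only on the ray of $\omega$.

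Suppose that $\omega$ and $\omega'$ span different rays. Both are positive on ample classes, so they are linearly independent. Hence there is a divisor $M$ with $\omega.M>0>\omega'.M$. The line bundles $\ho_X(\pm mM)$ are semistable throughout both orbits. Consider
\[\lim_{m\to\infty}\big(\phi(\ho_X(mM))-\phi(\ho_X(-mM))\big).\]
This limit is $1$ at $\sigma_\omega$ and $-1$ at $\sigma_{\omega'}$. It is constant on both orbits, since $\Glt$ changes phases by homeomorphisms of $\mathbb{R}$ commuting with $\phi\mapsto\phi+1$. So points of the two orbits have distance at least $1$. Thus different rays give different orbits, and every orbit is open. Being connected, the orbits are the components.

Finally, an element stabilizing $\sigma_\omega$ fixes the image of $Z_\omega$, which spans $\mathbb{C}$ over $\mathbb{R}$. It therefore acts as an even shift. As it preserves the heart, it is trivial.
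\end{proof}

\section{Equivalences and birational maps}

We end with Theorem \ref{equiv}. By (\ref{hom}) and the extension of coherent sheaves, removing a closed subset of codimension at least two does not change $\Coh_{(1)}$. This defines $\psi^*$ for an isomorphism $\psi$ in codimension one.

As in \cite[Section 5]{MP}, we first locate the heart and then recover $\psi$ from the function field. Step 3 is a form of Orlov's argument with ample sequences \cite{Or}. Step 4 is a general property of hereditary categories \cite[Corollary 5.6]{CY}, whose short proof we include.

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $\Psi$ be the equivalence.

\textit{Step 1: the heart.} Since $\End_{(1)}(\ho_X)=k$, we have $\Psi(\ho_X)\cong E[n]$ with $E\in\cA_Y$. Lemma \ref{ext} shows that $\rk E>0$. After a shift, $n=0$.

Let $G[m]$, with $0\neq G\in\cA_Y$, be a direct summand of an object of $\Psi(\cA_X)$. Then $G[m]\cong\Psi(F)$ for some nonzero $F\in\cA_X$. By Lemma \ref{ext}, both
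\[\Ext^1_{(1)}(F,\ho_X)\cong\Ext^{1-m}_{(1)}(G,E)\quad\text{and}\quad\Ext^1_{(1)}(G,E)\cong\Ext^{1+m}_{(1)}(F,\ho_X)\]
are nonzero. Theorem \ref{main} forces $m=0$. So the heart $\Psi(\cA_X)$ is contained in $\cA_Y$, and the two are equal.

\textit{Step 2: the birational map.} All proper quotients of $\ho_X$, hence of $E$, have finite length. By (d), $E$ is isomorphic to a line bundle $L$. After tensoring with $L^{-1}$ we may assume $\Psi(\ho_X)=\ho_Y$.

As $\Psi$ matches simple objects, it gives a bijection $D\mapsto D'$ of prime divisors, which we extend additively. The subobject $\ho_X(-B)\subset\ho_X$ is determined by the composition factors of its quotient. So $\Psi$ takes it to $\ho_Y(-B')\subset\ho_Y$. Moreover, $\Psi$ preserves torsion objects, these being the objects of finite length. It thus induces an equivalence $\Coh_{(0)}(X)\to\Coh_{(0)}(Y)$. By (\ref{hom}) we get a $k$-isomorphism
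\[K(X)=\End_{(0)}(\ho_X)\longrightarrow\End_{(0)}(\ho_Y)=K(Y),\qquad f\longmapsto f'.\]
Let $\psi:Y\dashrightarrow X$ be the corresponding birational map.

By (a), every morphism $\ho_X(-B_1)\to\ho_X(-B_2)$ is multiplication by a rational function $f$. Passing to $\Coh_{(0)}$, we see that $\Psi$ sends it to multiplication by $f'$. If $\divisor f=B_2-B_1$, this morphism is invertible. Then so is its image, which means that $\divisor f'=(\divisor f)'$. Therefore $f\mapsto f'$ identifies the local ring of $X$ along $D$ with that of $Y$ along $D'$, for every $D$. So $\psi$ is an isomorphism in codimension one.

The functor $\psi^*$ has the same effect as $\Psi$ on the $\ho_X(-B)$ and on the morphisms between them. Composing with its inverse, we may assume that $Y=X$ and that there is an isomorphism $\theta:\Psi\to\mathrm{id}$ on the full subcategory $\cL$ of finite direct sums of the $\ho_X(-B)$, $B\ge0$.

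\textit{Step 3: extension to $\cA$.} Every $F\in\cA$ has a presentation $P_1\to P_0\xrightarrow{p}F\to0$ with $P_0,P_1\in\cL$. Taking cokernels gives an isomorphism $\theta_F:\Psi(F)\to F$ with $\theta_F\Psi(p)=p\,\theta_{P_0}$. We claim that $\theta_F\Psi(q)=q\,\theta_Q$ for every $q:Q\to F$ with $Q\in\cL$. This is clear if $q$ factors through $p$. In general, cover $Q\times_FP_0$ by some $Q'\in\cL$. The resulting map $u:Q'\to Q$ is an epimorphism and $qu$ factors through $p$, so the claim follows by cancelling $\Psi(u)$. Now let $g:F\to G$ be any morphism. Applying the claim to $gp$ and cancelling $\Psi(p)$ gives $\theta_G\Psi(g)=g\,\theta_F$. So $\theta$ is natural on $\cA$.

\textit{Step 4: extension to $\Db_{(1)}(X)$.} Define $\theta$ on each $\cA[j]$ by means of the isomorphism $\Psi\circ[1]\cong[1]\circ\Psi$. By Theorem \ref{main}, the only morphisms between shifted sheaves for which naturality is still in question are the shifts of maps $h:F\to G[1]$ with $F,G\in\cA$. Such an $h$ comes from an exact sequence $0\to G\to M\xrightarrow{p}F\to0$. Complete $(\theta_G,\theta_M)$ to a morphism of triangles by a map $v:\Psi(F)\to F$. Then $v\Psi(p)=p\,\theta_M=\theta_F\Psi(p)$, so $v=\theta_F$. This proves naturality for $h$, and hence for its shifts. Every object is a finite direct sum of shifted sheaves, so $\theta$ extends to an isomorphism $\Psi\cong\mathrm{id}$.

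\textit{Step 5: uniqueness.} In any decomposition, $\Psi(\ho_X)\cong L[n]$. This determines $n$, and by (a) also $L$. The map $\psi$ is then determined by the isomorphism of function fields in Step 2. That isomorphism does not depend on the chosen identification $\Psi(\ho_X)\cong\ho_Y$, because $K(Y)$ is commutative.
\end{proof}

\end{document}
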